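\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
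\DeclareMathOperator{\adj}{adj}

\title{Meromorphic continuation of general multiple Dirichlet series\\ over function fields to $\operatorname{Re}s_i>2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sawin attached a multiple Dirichlet series over $\F_q(T)$ to any character of $\F_q^\times$ and any symmetric $m\times m$ matrix. Hase-Liu showed that these series converge for $\operatorname{Re}s_i>1$ once $q\ge(64m)^2$.

We prove that every one of these series continues meromorphically to $\operatorname{Re}s_i>2/3$ once $q\ge m^6$. Nothing is assumed about the matrix or the order of the character, and no functional equation is used. For every $q$, we obtain regions of convergence and continuation cut out by the roots of a Nichols algebra. We also bound the prime power coefficients, with a constant that comes from an essentially optimal Betti number estimate.

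To pass the poles, we alter Sawin's perverse sheaves at finitely many primes, so that the periodic cohomology classes responsible for those poles disappear. The original series is then recovered from a finite linear system.
\end{abstract}

\tableofcontents

\section{Introduction}

A multiple Dirichlet series packages a family of character sums into a function of several complex variables. Its coefficients are multiplicative only up to power residue symbols, so it has no Euler product. The central analytic problem is to continue it past its region of absolute convergence.

Over $\F_q(T)$, Diaconu and Pa\c sol \cite{DP} singled out a canonical series for moments of quadratic $L$-functions by a list of axioms. Sawin \cite{Saw} extended the axioms to arbitrary characters and realized the coefficients by perverse sheaves. Fix an odd prime power $q$, a character $\chi$ of $\F_q^\times$ of order $n$, and a symmetric $m\times m$ integer matrix $M$. Sawin's series, which depends on $M$ modulo $n$, is
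\[
L(u;M)=\sum_{f_1,\dots,f_m\text{ monic}}a(f_1,\dots,f_m;M)\,u_1^{\deg f_1}\cdots u_m^{\deg f_m},\qquad u_i=q^{-s_i}.
\]

Hase-Liu \cite{HL} proved that $L(u;M)$ converges for $|u_i|<\min\{q^{-1},(64m)^{-1}q^{-1/2}\}$. When $M_{1,1}=0$, he also obtained a functional equation in $u_1$, along with a continuation in $u_1$ when the other variables are small. Sawin and Whitehead \cite{SW} proved functional equations of Dirichlet and Kubota type, and deduced rationality when these generate the Weyl groupoid of a finite root system.

Much less is known for infinite root systems. In Kac--Moody type, functional equations and convexity give a continuation (see \cite{PW}), but they reach no point with all $\operatorname{Re}s_i<1$. Such points have been reached in certain affine cases \cite{Wh,DPP}. For the related problem of quadratic moments, homological stability gives a power saving for large $q$ \cite{BDPW,MPPRW}. We know of no such result for general $M$.

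Our first main result applies to all of Sawin's series.

\begin{thm}\label{thm:A}
For every $q$, $\chi$ and $M$, the series $L(u;M)$ continues meromorphically to the region
\[
|u_1|,\dots,|u_m|<q^{-2/3},\qquad |u_1|+\dots+|u_m|<q^{-1/2}.
\]
In particular, if $q\ge m^6$, it is meromorphic for $\operatorname{Re}s_1,\dots,\operatorname{Re}s_m>2/3$.
\end{thm}

This is the worst case of a statement that depends on $M$. From now on, write $x_i=q^{1/2}u_i$.

\begin{defn}
Let $\zeta$ be a primitive $2n$th root of unity. Put $c_{ii}=-\zeta^{2M_{i,i}}$, and $c_{ij}=-\zeta^{M_{i,j}}$ for $i\ne j$. The \emph{quantum shuffle algebra} has as a basis the words in the letters $1,\dots,m$. The product of two words is the sum of their shuffles, with a factor $c_{ij}$ each time a letter $j$ of the second word is placed before a letter $i$ of the first. The \emph{Nichols algebra} $\B$ is the subalgebra generated by the letters. A set $I$ of letters is of \emph{finite type} if it generates a finite-dimensional subalgebra $\B_I$.
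\end{defn}

By a theorem of Kharchenko, recalled in Subsection \ref{sub:pbw}, $\B$ has PBW generators indexed by a set $\cW$ of Lyndon words. Each $w\in\cW$ has a \emph{height} $N_w\in\{2,3,\dots,\infty\}$. Let $x^w$ be the product of the $x_i$ over the letters of $w$, and let $|w|$ be its length. Call $w$ \emph{special} if its set of letters is of finite type.

\begin{defn}
Let $\cY$ be the interior of $\{x:|x_i|<1\text{ for all }i,\ \sum_{w\in\cW}|x^w|<\infty\}$. It always contains the region $\sum_i|x_i|<1$. Put
\begin{align*}
\Omega&=\{x\in\cY: q|x^w|^{N_w}<1\text{ for all }w\in\cW\text{ of finite height}\},\\
\Omega'&=\{x\in\cY: q|x^w|^{N_w}<1\text{ for all non-special }w\in\cW\text{ of finite height}\}.
\end{align*}
Each of these sets is a union of open polydiscs centered at the origin.
\end{defn}

\begin{thm}\label{thm:B}
Let $q$, $\chi$ and $M$ be arbitrary.
\begin{enumerate}
\item The power series $L(u;M)$ converges for $x\in\Omega$.
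\item It continues meromorphically to $\Omega'$. More precisely, for each non-empty $I$ of finite type there is a function $D_I$ of $(x_i)_{i\in I}$, holomorphic on the unit polydisc with $D_I(0)=1$, such that $L\cdot\prod_ID_I$ is holomorphic on $\Omega'$.
\end{enumerate}
\end{thm}

We also sharpen the coefficient bounds of \cite{HL}. For $e\in\N^m$, write $|e|=\sum e_i$ and $\binom{|e|}{e}=|e|!/\prod e_i!$. For a prime $\pi$, write $|\pi|=q^{\deg\pi}$ and $\pi^e=(\pi^{e_1},\dots,\pi^{e_m})$.

\begin{thm}\label{thm:C}
For every prime $\pi$ and every $e$ with $|e|\ge2$,
\[
|a(\pi^e;M)|\le\binom{|e|}{e}|\pi|^{|e|/2-1}.
\]
Hence the sum over $f_1,\dots,f_m$ defining $L(u;M)$ converges absolutely when all $|u_i|<q^{-1}$ and $\sum|u_i|<q^{-1/2}$. If $q\ge m^2$, it converges absolutely exactly when all $|u_i|<q^{-1}$.
\end{thm}

\begin{rem}
One expects the series to continue to all of $\cY$, and so to $\operatorname{Re}s_i>1/2+\varepsilon$ for large $q$; compare the conjectures of \cite{DT}. We do not prove this. Our argument stops at the non-special words because Lemma \ref{lem:weights} fails when $\B_I$ is infinite-dimensional, already for a single letter with $c_{ii}=1$.
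\end{rem}

The proof has three steps. First, we express the cohomology of Sawin's sheaves, and of certain modifications of them, as $\Tor$ groups over $\B$. For the unmodified sheaves this is due to Kapranov and Schechtman \cite{KS2}, following Ellenberg, Tran and Westerland \cite{ETW}, and the connection with multiple Dirichlet series was made in \cite{SW}. We adapt the argument of \cite{KS2} to allow marked points.

Second, we bound these groups one PBW generator at a time, in the manner of Ginzburg and Kumar \cite{GK}. A generator $w$ of finite height contributes a periodic family of classes, which accounts for the condition $q|x^w|^{N_w}<1$. This gives Theorems \ref{thm:B}(i) and \ref{thm:C}. Other vanishing lines for braid group homology, with applications to character sums, are proved in \cite{ES,Ma}.

Third, for each set $I$ of finite type we choose a prime, and we replace the intermediate extension at that prime by the full direct image in the variables of $I$. Such extensions play the role of dual Verma modules in \cite{BFS}. The change raises weights by a bounded amount, and by Artin vanishing it forces the periodic families supported on $I$ to terminate. A family that terminates can be estimated from its far end, and then imposes no condition on $x$. This last principle is akin to the vanishing theorem of Anderson and Davis \cite{AD} and to the quantisation of vanishing lines in \cite{RW}. Since different sets $I$ use different primes, all the special words are removed at once.

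\section{Preliminaries}

This section introduces the sheaves, recalls Kharchenko's theorem, and proves the algebraic estimate on which everything else rests.

\subsection{Sawin's sheaves and their modifications}\label{sub:sheaves}

Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\Q}_\ell\cong\C$. All functors on sheaves are derived. We use the standard facts on perverse sheaves and weights in \cite{BBD}.

For $d\in\N^m$, let $\A^d$ be the space of tuples $f=(f_1,\dots,f_m)$ of monic polynomials of degrees $d_i$. Its \emph{origin} is the point $T^d$. Put
\[
F_d=\prod_i\Res(f_i',f_i)^{M_{i,i}}\prod_{i<j}\Res(f_i,f_j)^{M_{i,j}}.
\]
Let $P_d$ be the intermediate extension of the shifted Kummer sheaf $\cL_\chi(F_d)[|d|]$ from the locus where $\prod f_i$ is square-free. It is perverse and pure of weight $|d|$. By the \emph{trace function} of a complex on $\A^d$ we mean $(-1)^{|d|}$ times the trace of Frobenius on its stalks. The trace function of $P_d$ is $a(f;M)$ \cite{Saw}.

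Now choose distinct primes $\pi_1,\dots,\pi_r$, sets of letters $I_1,\dots,I_r$, and exponents $\lambda=(\lambda_{l,i})\in(\Z/n\Z)^{r\times m}$. The roots of the $\pi_l$ are the \emph{marked points}, and $s$ denotes their number. For $0\le k\le r$, let $U_k\subset\A^d$ be the open set defined by
\[
\pi_l\nmid f_i\quad\text{for all pairs }(l,i)\text{ other than those with }l\le k\text{ and }i\in I_l.
\]
With $j\colon U_0\to U_k$ and $j'\colon U_k\to\A^d$ the inclusions, define
\[
\cF^k_{d,\lambda}=j'_!\,j_*\Bigl(P_d\otimes\cL_\chi\Bigl(\prod_{l,i}\Res(f_i,\pi_l)^{\lambda_{l,i}}\Bigr)\Bigr).
\]
This is perverse, because $j$ and $j'$ are affine open immersions. For $r=0$ it is $P_d$. The local model at a marked point is
\[
\cG_{e,\mu}=j_*\Bigl(P_e\otimes\cL_\chi\Bigl(\prod_if_i(0)^{\mu_i}\Bigr)\Bigr),\qquad \mu\in(\Z/n\Z)^m,
\]
where $j$ is now the inclusion of $\{\prod f_i(0)\ne0\}$ in $\A^e$. We need three general facts.

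\emph{Factorization.} The map $(h,g)\mapsto hg$ from $\A^e\times\A^d$ to $\A^{e+d}$ is \'etale where $\prod h_i$ and $\prod g_i$ are coprime. On that locus, the function $R(h,g)=F_{e+d}(hg)/F_e(h)F_d(g)$ is a unit, equal up to sign to a monomial in the $\Res(g_j,h_i)$. The functors $j_{!*}$, $j_*$ and $j_!$ commute with \'etale pullback, external products and lisse twists. So on that locus
\begin{equation}\label{eq:fact}
\cF^k_{e+d,\lambda}\ \text{ pulls back to }\ (\cF^k_{e,\lambda}\boxtimes\cF^k_{d,\lambda})\otimes\cL_\chi(R),
\end{equation}
and the same holds for $P$ and $\cG$.

\emph{Contraction.} Let $\cG$ be a complex on $\A^e$ that is equivariant for some positive power of the action scaling the roots, such as $P_e$ or $\cG_{e,\mu}$. Its stalk at the origin is its cohomology, so with $\mathbb D$ denoting Verdier duality,
\begin{equation}\label{eq:contr}
\mathcal H^{-j}(\cG)_{T^e}\cong H^{-j}(\A^e,\cG)\cong H^j_c(\A^e,\mathbb D\cG)^*.
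\end{equation}
Cohomology is always taken over the algebraic closure.

\emph{Deligne's bound.} If $\cF$ on $\A^d$ has weights at most $|d|+\omega$, then the sum of its trace function over $\A^d(\F_q)$ has absolute value at most
\begin{equation}\label{eq:deligne}
q^{(|d|+\omega)/2}\sum_jq^{j/2}\dim H^j_c(\A^d,\cF).
\end{equation}

\subsection{PBW generators}\label{sub:pbw}

The algebra $\B$ is $\N^m$-graded. For words $v,w$, let $c(v,w)$ be the product of the $c_{ij}$ over the letters $i$ of $v$ and $j$ of $w$. Order words lexicographically. We use Kharchenko's theorem in the following form.

\begin{thm}[{\cite[Theorem 2 and its proof]{Kh}; see also \cite{GH}}]\label{thm:kh}
There are a set $\cW$ of Lyndon words, heights $N_w\ge2$, and elements $y_w\in\B$ of the same degree as $w$, with the following properties.
\begin{enumerate}
\item The products $y_{w_1}^{a_1}\cdots y_{w_h}^{a_h}$ with $w_1>\dots>w_h$ and $0<a_i<N_{w_i}$ form a basis of $\B$. For $w\in\cW$, those products involving only words $>w$ span a subalgebra $\B_{>w}$.
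\item For $v>w$ in $\cW$, we have $y_wy_v-c(w,v)y_vy_w\in\B_{>w}$.
\item If $N_w$ is finite, then it is the order of $c(w,w)$, and $y_w^{N_w}\in\B_{>w}$.
\end{enumerate}
The $y_w$ are iterated braided commutators. In particular, $y_i$ is the letter $i$, and $y_{ij}=y_iy_j-c_{ij}y_jy_i$.
\end{thm}

Changing $\zeta$, or replacing $M$ by $-M$, replaces $\B$ by a Galois conjugate. This does not affect $\cW$ or the heights. The words of $\cW$ with letters in $I$ index PBW generators of $\B_I$. Hence there are finitely many special words, and all have finite height.

\begin{lem}\label{lem:six}
If $w\in\cW$ has finite height and is not special, then $N_w|w|\ge6$.
\end{lem}

\begin{proof}
A letter of finite height is special. So it suffices to show that a word $w=ij$ of height $2$, with $i<j$, is special. We write $*$ for the shuffle product.

We have $y_{ij}=(1-c_{ij}^2)\,ij$, so $c_{ij}^2\ne1$. The Lyndon words greater than $ij$ that can occur in a basis element of the degree of $ijij$ are $ijj$ and $j$. Both contain more $j$'s than $i$'s, so $\B_{>w}$ vanishes in that degree, and $y_{ij}^2=0$. The coefficient of $iijj$ in $ij*ij$ is $c_{ij}(1+c_{ii})(1+c_{jj})$. Thus one of $c_{ii},c_{jj}$ is $-1$. Since $c(w,w)=c_{ii}c_{jj}c_{ij}^2=-1$, the other is $c_{ij}^{-2}$. Therefore both of the expressions
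\begin{align*}
i*ij-c_{ii}c_{ij}\,(ij*i)&=(1+c_{ii})(1-c_{ii}c_{ij}^2)\,iij,\\
ij*j-c_{jj}c_{ij}\,(j*ij)&=(1+c_{jj})(1-c_{jj}c_{ij}^2)\,ijj
\end{align*}
vanish. So $y_{ij}$ commutes with $y_i$ and $y_j$ up to scalars, and the products $y_j^ay_{ij}^by_i^c$ span $\B_{\{i,j\}}$. Finally, $c_{ii}$ and $c_{jj}$ are roots of unity different from $1$, so $y_i$ and $y_j$ are nilpotent.
\end{proof}

\subsection{Bounds for Tor groups}

Let $C=\B\otimes\B^{\mathrm{op}}$. Let $Q$ be an $\N^m$-graded $C$-module with finite-dimensional graded pieces and Hilbert series $H_Q(x)$. For a graded subalgebra $C'\subset C$, put
\[
\Pi_{C'}(t,x)=\sum_{j,d}\dim\Tor_j^{C'}(\C,Q)_d\;t^jx^d.
\]
Also put
\[
E_w(t,x)=\frac{1+tx^w}{1-t^2(x^w)^{N_w}},
\]
where the denominator is omitted if $N_w=\infty$. We write $\preceq$ for coefficientwise inequality.

\begin{prop}\label{prop:tor}
\begin{enumerate}
\item We have $\Pi_C\preceq H_Q\prod_{w\in\cW}E_w^2$. If $Q=\B$, then $\Pi_C\preceq\prod_{w\in\cW}E_w$.
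\item Suppose that $H_Q$ converges on $\cY$, and that for every non-empty $I$ of finite type,
\begin{equation}\label{eq:van}
\Tor_j^C(\C,Q)_d=0\quad\text{whenever}\quad j>\sum_{i\notin I}d_i.
\end{equation}
Then $\Pi_C(q^{1/2},x)$ converges on $\Omega'$.
\end{enumerate}
\end{prop}

\begin{proof}
Index the PBW generators of $C$ by two copies of $\cW$, with the first copy preceding the second. Let $C_{\ge v}$ and $C_{>v}$ be the subalgebras generated by the indicated generators. By Theorem \ref{thm:kh}, the powers $y_v^a$ with $0\le a<N_v$ span $C_{\ge v}$ over $C_{>v}$ on either side. Comparing Hilbert series shows that they form a basis on either side. Moreover, the augmentation ideal of $C_{>v}$ generates the same left and right ideal of $C_{\ge v}$. The quotient is $A=\C[y]/(y^{N_v})$, understood as $\C[y]$ if $N_v=\infty$.

Thus $K=A\otimes^L_{C_{\ge v}}Q$ is a complex of $A$-modules with homology $\Tor^{C_{>v}}(\C,Q)$, and $\C\otimes^L_AK$ computes $\Tor^{C_{\ge v}}(\C,Q)$. Let $J$ be the two-term complex $A\xrightarrow{y}A$, and let $G=\sum g_{j,d}t^jx^d$ be the Poincar\'e series of $J\otimes_AK$. Then
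\[
G\preceq(1+tx^v)\Pi_{C_{>v}}.
\]
If $N_v=\infty$, then $J$ resolves $\C$, and $\Pi_{C_{\ge v}}=G$.

If $N_v<\infty$, let $\beta$ be the degree of $y^{N_v}$. The minimal resolution of $\C$ over $A$ contains $J$, and the quotient is the same resolution shifted by $(2,\beta)$. Write $\tau_{j,d}$ for the coefficients of $\Pi_{C_{\ge v}}$. The long exact sequence gives
\begin{equation}\label{eq:updown}
\tau_{j,d}\le\tau_{j-2,d-\beta}+g_{j,d},\qquad
\tau_{j,d}\le\tau_{j+2,d+\beta}+g_{j+1,d+\beta}.
\end{equation}
By the first inequality, in both cases
\begin{equation}\label{eq:step}
\Pi_{C_{\ge v}}\preceq E_v\,\Pi_{C_{>v}}.
\end{equation}
A given coefficient involves only the finitely many generators of at most that degree. So we may apply \eqref{eq:step} along any interval of generators. This proves the first claim of (i). For the second, use $\Tor^C(\C,\B)=\Tor^{\B}(\C,\C)$ and argue in the same way with one copy of $\cW$.

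For (ii), let $v$ be special, with set of letters $I$. The algebra $C$ is free over $C_{\ge v}$, so
\[
\Tor^{C_{\ge v}}(\C,Q)=\Tor^C(\C\otimes_{C_{\ge v}}C,\,Q).
\]
The module $\C\otimes_{C_{\ge v}}C$ is filtered by trivial modules in degrees belonging to $\N^m$. Hence \eqref{eq:van} holds for $C_{\ge v}$ as well. Since $\beta$ is supported on $I$, it follows that $\tau_{j+2h,d+h\beta}=0$ for $h$ large in terms of $j$ and $d$. Iterating the second inequality of \eqref{eq:updown} gives
\[
\tau_{j,d}\le\sum_{h\ge1}g_{j+2h-1,\,d+h\beta}.
\]
Take $t=q^{1/2}$ and $x$ with positive coordinates, and put $z=t^2x^\beta$. We have shown that
\[
\Pi_{C_{\ge v}}(t,x)\le\frac{G(t,x)}{1-z}\quad\text{if }z<1,\qquad
\Pi_{C_{\ge v}}(t,x)\le\frac{t\,G(t,x)}{z-1}\quad\text{if }z>1.
\]
So whenever $z\ne1$, the value of $\Pi_{C_{\ge v}}$ is at most a finite multiple of the value of $\Pi_{C_{>v}}$.

Use this at the finitely many special generators, and use \eqref{eq:step} on the intervals between them. If $z\ne1$ for every special word, we find that $\Pi_C(t,x)$ is at most a finite multiple of
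\[
H_Q(x)\prod_{w\text{ not special}}E_w(t,x)^2,
\]
which is finite for $x\in\Omega'$. Every point of $\Omega'$ is dominated coordinatewise by such an $x$.
\end{proof}

\section{Relationship between the sheaves and the Nichols algebra}

Fix $k$ and $\lambda$, and write $\cF_d=\cF^k_{d,\lambda}$. The goal of this section is the following.

\begin{prop}\label{prop:bar}
For a suitable choice of $\zeta$, there is a graded $\B$-bimodule $Q$ with $H_Q=H_\B^{s+1}$ such that, for all $j$ and $d$,
\[
\dim H^j_c(\A^d,\cF_d)=\dim\Tor_j^C(\C,Q)_d.
\]
If there are no marked points, then $Q=\B$.
\end{prop}

Let $\sigma\colon\A^{|d|}\to\A^d$ be the finite map from the space of ordered roots $(z_a)$. It is the quotient by $S_d=\prod S_{d_i}$. Stratify its source by the arrangement of hyperplanes $z_a=z_b$ and $z_a=p$, where $p$ runs over the marked points. We first pass to the complex numbers, by the method of \cite[\S6.1]{BBD}.

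\begin{lem}\label{lem:lift}
The numbers $\dim H^j_c(\A^d,\cF_d)$ equal those given by the same construction over $\C$, with suitable real marked points.
\end{lem}

\begin{proof}
Let $W$ be the Witt vectors of $\overline{\F}_q$, and let $S=\Spec W$. Lift the marked points to elements of $W$ that are algebraically independent over $\Q$, and embed $W$ in $\C$ so that the lifts become real. The lifts differ by units, so every flat of the arrangement is an affine space over $S$. Blowing up the flats in a projective closure exhibits each stratum as the complement of a relative normal crossings divisor in a smooth proper $S$-scheme.

Call a sheaf on a stratum \emph{Kummer} if it is $\cL_\chi$ of a monomial in the linear forms of the arrangement. Kummer sheaves are tame. So their direct images to $S$, with or without compact supports, are lisse and commute with base change \cite[Th.\ finitude, Appendice]{SGA}. Let $\mathcal D$ be the class of complexes, on locally closed unions of strata, whose cohomology sheaves on each stratum are successive extensions of Kummer sheaves.

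Let $j$ be the inclusion of a stratum $V$, let $\cL$ be Kummer on $V$, and let $V'$ be a stratum in the closure of $V$. Near $V'$, the stratum $V$ is the product of $V'$ with a stratum $V''$ of a central arrangement of the same kind. Up to a Kummer twist that is lisse near $V'$, the sheaf $\cL$ comes from $V''$. By contraction, $(j_*\cL)|_{V'}$ is a Kummer sheaf tensored with the cohomology of a Kummer sheaf on $V''$. This description is valid over $S$ and over each geometric point of $S$.

By d\'evissage, $*$-extension preserves $\mathcal D$ and commutes with passage to geometric fibers. The same is clear for $!$-extension and truncation, and hence holds for intermediate extension, by Deligne's formula. So the analogue of $\cF_d$ on the space of ordered roots is, in both characteristics, the fiber of a single $S_d$-equivariant object of $\mathcal D$. The compactly supported cohomology of that object is lisse on $S$. Finally, $\cF_d$ is the $S_d$-invariant part of the direct image of its ordered analogue under $\sigma$. Taking invariants proves the lemma.
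\end{proof}

We work over $\C$ for the rest of this section. Let $\A^d_{\mathrm{re}}$ be the set of tuples all of whose roots are real.

\begin{lem}\label{lem:real}
Let $P$ be a perverse sheaf on $\A^d$ such that $\sigma^*P$ is constructible for the arrangement. Then $H^*_c(\A^d_{\mathrm{re}},P)$ is concentrated in degree $0$. In particular, $\Phi(P)=H^0_c(\A^d_{\mathrm{re}},P)^*$ is an exact contravariant functor of such $P$.
\end{lem}

\begin{proof}
The sheaf $P$ is a direct summand of $\sigma_*P'$, where $P'={}^pH^0(\sigma^*P)$. So it suffices to treat $H^*_c(\R^N,P')$ with $N=|d|$.

For a central real arrangement, \cite[Proposition 2.2]{KS1} says that the $!$-restriction to $\R^N$ of a constructible perverse sheaf is a single sheaf, which lies in degree $0$ in our normalization. That sheaf is conic, so its cohomology is its stalk at the origin. Verdier duality gives the claim in this case.

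In general, pull $P'[1]$ back along the map $(z,t)\mapsto z/t$ on $\C^N\times\C^\times$, and extend by zero to $\C^{N+1}$. The result is perverse and constructible for a central real arrangement. Its compactly supported cohomology on $\R^{N+1}$ is two copies of $H^*_c(\R^N,P')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bar}]
Put $B_e=\Phi(P_e)$ and $Q_e=\Phi(\cF_e)$. For two roots or marked points $z,z'$ with $\operatorname{Im}z<\operatorname{Im}z'$, choose the branch $0<\arg(z'-z)<\pi$. These choices trivialize the twists in \eqref{eq:fact} whenever one group of roots lies below another. They also identify $\cF_e$ with $P_e$ when all the roots lie in one open half-plane. The resulting product decompositions are associative.

Filter $\A^d(\C)$ by the number $h$ of distinct non-zero imaginary parts of roots. A component of the $h$th layer is specified by a sequence
\[
(e_{-a},\dots,e_{-1};e_0;e_1,\dots,e_b),\qquad a+b=h,
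\]
of elements of $\N^m$ with sum $d$, all non-zero except possibly $e_0$. The sequence lists the roots on each horizontal line, with $e_0$ on the real axis. The component is $\R^h\times\prod\A^{e_i}_{\mathrm{re}}$, and $\cF_d$ restricts to an external product on it. By Lemma \ref{lem:real}, its compactly supported cohomology lies in degree $h$ and is dual to
\begin{equation}\label{eq:barterm}
B_{e_{-a}}\otimes\dots\otimes B_{e_{-1}}\otimes Q_{e_0}\otimes B_{e_1}\otimes\dots\otimes B_{e_b}.
\end{equation}
So the spectral sequence of the filtration has one row, and $H^*_c(\A^d,\cF_d)^*$ is the homology of a complex with terms \eqref{eq:barterm}.

The differential is the alternating sum of the maps that merge two adjacent lines. By the product decompositions, each of these acts on two adjacent factors only. It acts through maps
\[
B\otimes B\to B,\qquad B\otimes Q\to Q,\qquad Q\otimes B\to Q
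\]
that do not depend on the remaining factors. The vanishing of the square of the differential says that $B$ is an associative algebra and $Q$ is a $B$-bimodule. The complex is then the two-sided bar complex for $\C\otimes^L_BQ\otimes^L_B\C$. With no marked points, $Q=B$.

To identify $B$, apply the same construction, with no marked points, to the $!$- and $*$-extensions of $\cL_\chi(F_d)[|d|]$ from the square-free locus. We obtain algebras $B_!$ and $B_*$. Exactness of $\Phi$ gives homomorphisms
\[
B_*\twoheadrightarrow B\hookrightarrow B_!.
\]
By \eqref{eq:contr}, the $*$-extension has no compactly supported cohomology when $|d|\ge2$. So $\Tor_1^{B_*}(\C,\C)$ lies in degree one, and $B_*$ and $B$ are generated in degree one.

The algebra $B_!$ has a basis indexed by words, which record the order of the roots along the real line. Its bar complex is the Fox--Neuwirth complex, and its product is the quantum shuffle product \cite{ETW}. Indeed, each inversion in a shuffle contributes a sign from the orientations, together with the monodromy of a half-turn. That monodromy is $\zeta^{M_{i,j}}$ for distinct letters and $\zeta^{2M_{i,i}}$ for equal letters, with $\zeta$ suitably chosen. Hence $B=\B$.

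Finally, $\dim Q_d$ is the Euler characteristic of $H_c^*(\A^d_{\mathrm{re}},\cF_d)$. It depends only on the Euler characteristics of the stalks. These are the same for $j_*$ as for $j_!$, for any open immersion $j$ of complex varieties. So we may assume $k=0$. The marked points then cut the real line into $s+1$ intervals, each of which contributes a factor $H_\B$.
\end{proof}

\section{Bounds on $a$-coefficients and their sums}

Let $b_d=\sum_j\dim H^j_c(\A^d,P_d)$.

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Propositions \ref{prop:bar} and \ref{prop:tor}(i) give
\begin{equation}\label{eq:poincare}
\sum_{j,d}\dim H^j_c(\A^d,P_d)\,t^jx^d\preceq\prod_{w\in\cW}E_w(t,x).
\end{equation}
By \eqref{eq:deligne}, the power series $L(u;M)$ is dominated coefficientwise by $\prod_wE_w(q^{1/2},x)$. This product converges on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $N_w\ge2$, we have $E_w(1,x)\preceq(1-x^w)^{-1}$. Every word factors uniquely as a non-increasing product of Lyndon words. So \eqref{eq:poincare} gives
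\begin{equation}\label{eq:betti}
\sum_db_dx^d\preceq\prod_{w\in\cW}\frac1{1-x^w}\preceq\frac1{1-x_1-\dots-x_m},
\end{equation}
and $b_d\le\binom{|d|}{d}$.

Up to a Tate twist, $\mathbb DP_e$ is the sheaf attached to $-M$, which has the same Betti numbers as $P_e$. By \eqref{eq:contr}, the stalk of $P_e$ at the origin therefore has total dimension $b_e$. By Sawin's third and fifth axioms and his construction \cite[Theorem 1.1]{Saw}, $a(\pi^e;M)$ is a root of unity times a signed sum of the $(\deg\pi)$th powers of the Frobenius eigenvalues on this stalk. For $|e|\ge2$, these eigenvalues have absolute value at most $q^{|e|/2-1}$. Thus
\begin{equation}\label{eq:local}
|a(\pi^e;M)|\le b_e|\pi|^{|e|/2-1}\qquad(|e|\ge2),
\end{equation}
which proves the first claim.

The function $|a(f;M)|$ is multiplicative, and there are at most $q^h$ primes of degree $h$. So absolute convergence follows from the convergence of
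\[
\sum_{h\ge1}\Bigl(\sum_i(q|u_i|)^h+\sum_{N\ge2}\Bigl(\sum_i|x_i|^h\Bigr)^N\Bigr).
\]
This holds when all $|u_i|<q^{-1}$ and $\sum|x_i|<1$. For $q\ge m^2$, the first condition implies the second. The first is also necessary, because $|a(1,\dots,f_i,\dots,1;M)|=1$ for square-free $f_i$.
\end{proof}

Both results are sharp in the following senses.

\begin{cor}
Let $N$ be a prime. Suppose that every $c_{ii}$ has order $N$ and every $c_{ij}^2$ is an $N$th root of unity. If $q\ge m^N$, the domain of convergence of the power series $L(u;M)$ is exactly $\operatorname{Re}s_1,\dots,\operatorname{Re}s_m>1/2+1/N$.
\end{cor}

\begin{proof}
Every finite height equals $N$, so $\Omega$ contains the polydisc $|x_i|<q^{-1/N}$. Conversely, let $d$ have $i$th entry $hN$ and all other entries zero. Since $\B_{\{i\}}=\C[y]/(y^N)$, Proposition \ref{prop:bar} shows that $H^*_c(\A^d,P_d)$ is one-dimensional and lies in degree $2h$. Its weight is at most $hN+2h$, and \eqref{eq:contr} applied to $\mathbb DP_d$ gives the opposite inequality. So the coefficient of $x_i^{hN}$ in $L$ has absolute value $q^h$.
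\end{proof}

\begin{rem}
The bound $b_e\le\binom{|e|}{e}$ cannot be improved by more than a polynomial factor. Let $e_1=e_2=1$ and $N=|e|$. The monodromy around a collision of a set of roots of degree $e'$ is governed by
\[
\Theta(e')=\sum_iM_{i,i}e'_i(e'_i-1)+\sum_{i<j}M_{i,j}e'_ie'_j \pmod n.
\]
For $e'\le e$ with $2\le|e'|<N$, this linear form in $M$ is not proportional to $\Theta(e)$. So for a large prime $n$ we can choose $M$ such that $\Theta(e)$ vanishes and none of these $\Theta(e')$ do. The local system then descends geometrically to $\mathcal M_{0,N+1}/S_e$, and has non-trivial monodromy around every boundary divisor of $\overline{\mathcal M}_{0,N+1}$. Its cohomology lies in the middle degree and is the stalk of $P_e$ at the origin. Since $S_e$ acts freely, an Euler characteristic count gives $b_e=(N-2)!/\prod e_i!=\binom{N}{e}/(N(N-1))$.
\end{rem}

\section{Meromorphic continuation}

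From now on, let $I_1,\dots,I_r$ be all the non-empty sets of finite type, and fix distinct primes $\pi_1,\dots,\pi_r$. We show that the series attached to $\cF^r$ converge on $\Omega'$, and then solve for $L$. The first point is that the direct images raise weights by only a bounded amount.

\begin{lem}\label{lem:weights}
Let $I$ be of finite type. There is a constant $\omega$ such that $\cG_{e,\mu}$ has weights at most $|e|+\omega$, for all $\mu$ and all $e$ supported on $I$. For such $e$, the total dimension of its stalk at the origin is bounded by a polynomial in $|e|$.
\end{lem}

\begin{proof}
We may assume that $I$ is the set of all letters. Up to a Tate twist, $\mathbb D\cG_{e,\mu}$ is the sheaf $\cF^0$ attached to $-M$, $-\mu$ and the single prime $T$. By \eqref{eq:contr} and Proposition \ref{prop:bar},
\[
\dim\mathcal H^{-j}(\cG_{e,\mu})_{T^e}=\dim\Tor_j^C(\C,Q)_e
\]
for a module $Q$ with $H_Q=H_\B^2$. Here $Q$ is finite-dimensional and $\cW$ is finite. So Proposition \ref{prop:tor}(i) gives the polynomial bound. Also, $\Tor_0^C(\C,Q)$ is a quotient of $Q$. Thus $\mathcal H^0(\cG_{e,\mu})_{T^e}=0$ for $e$ outside a finite set $\Sigma$.

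Fix $\mu$, and let $|e|+\omega(e)$ be the highest weight of $\cG_{e,\mu}$. The corresponding graded piece of the weight filtration is a perverse quotient of $\cG_{e,\mu}$. If it is supported at the origin, then $\mathcal H^0(\cG_{e,\mu})_{T^e}\ne0$, so $e\in\Sigma$.

Otherwise, its support contains a point $T^{e'}g$ with $|e'|<|e|$ and $\prod g_i(0)\ne0$. \'Etale-locally at that point, $\cG_{e,\mu}$ is $\cG_{e',\mu}\boxtimes P_{e-e'}$ twisted by a lisse sheaf of weight zero, by \eqref{eq:fact}. Hence $\omega(e)\le\omega(e')$. By induction, $\omega(e)\le\max_{e'\in\Sigma}\omega(e')$ for all $e$. There are finitely many $\mu$, so the lemma follows.
\end{proof}

The second point is the vanishing required in \eqref{eq:van}.

\begin{lem}\label{lem:artin}
For $1\le k\le r$, we have $H^j_c(\A^d,\cF^r_{d,\lambda})=0$ whenever $j>\sum_{i\notin I_k}d_i$.
\end{lem}

\begin{proof}
Work over $\overline{\F}_q$. Write $I=I_k$, and let $p$ be a root of $\pi_k$. Let $X'$ be the space of tuples $(f_i)_{i\notin I}$ with all $f_i(p)\ne0$, and put
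\[
X=X'\times\prod_{i\in I}\operatorname{Sym}^{d_i}\mathbb P^1.
\]
The projection $\rho\colon X\to X'$ is proper. Let $\cF'$ be the extension by zero to $X$ of the restriction of $\cF^r_{d,\lambda}$ to $X\cap\A^d$. It is perverse. Since $\cF^r_{d,\lambda}$ vanishes outside $X\cap\A^d$, the two complexes have the same compactly supported cohomology.

Let $\iota\colon X^\circ\to X$ be the open set where no root equals $p$. We claim that $\cF'\to\iota_*\iota^*\cF'$ is an isomorphism. Consider a point $(T-p)^eg$ of $X$, where $g$ has no root at $p$ but may have roots at infinity. Note that $e$ is supported on $I$. Addition of divisors $(h,g)\mapsto hg$ is \'etale near this point. The function $R(h,g)/R((T-p)^e,g)$ is homogeneous of degree zero in each $g_i$, so it extends to a unit across the locus where $g$ has roots at infinity. By \eqref{eq:fact}, $\cF'$ is therefore locally a lisse twist of the external product of a translate of $\cG_{e,\lambda_k}$ with a complex in the variable $g$. As $\cG_{e,\lambda_k}$ is a direct image from the locus $\prod h_i(p)\ne0$, the K\"unneth formula gives the claim.

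It follows that $\rho_!\cF'=(\rho\iota)_*\iota^*\cF'$. The map $\rho\iota$ is affine, because $\mathbb P^1\setminus\{p\}$ is. By Artin vanishing \cite[Th\'eor\`eme 4.1.1]{BBD}, $\rho_!\cF'$ lies in perverse degrees at most $0$. So its compactly supported cohomology vanishes above degree $\dim X'=\sum_{i\notin I}d_i$.
\end{proof}

Let $a^k_\lambda(f)$ be the trace function of $\cF^k_{d,\lambda}$, and put
\[
Z^k_\lambda(u)=\sum_fa^k_\lambda(f)\,u^{\deg f}.
\]
Let $\mathbf Z^k$ be the finite column vector with entries $Z^k_\lambda(\varepsilon_1u_1,\dots,\varepsilon_mu_m)$, indexed by all $\lambda$ and all $\varepsilon\in\{\pm1\}^m$.

\begin{prop}\label{prop:conv}
The entries of $\mathbf Z^r$ converge on $\Omega'$.
\end{prop}

\begin{proof}
The stalks of $\cF^r_{d,\lambda}$ vanish outside $U_r$. \'Etale-locally at a point of $U_r$, the sheaf is a weight zero lisse twist of an external product, by \eqref{eq:fact}. One factor is some $P_{d'}$. The others are translates of sheaves $\cG_{e,\mu}$, one for each marked point, with $e$ supported on a set of finite type. By Lemma \ref{lem:weights}, $\cF^r_{d,\lambda}$ has weights at most $|d|+s\omega$, with $\omega$ independent of $d$.

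Let $Q$ be the module given by Proposition \ref{prop:bar}. By \eqref{eq:deligne}, $Z^r_\lambda$ is dominated coefficientwise by $q^{s\omega/2}\,\Pi_C(q^{1/2},x)$. The series $H_Q=H_\B^{s+1}$ converges on $\cY$, and \eqref{eq:van} holds by Lemma \ref{lem:artin}. Now apply Proposition \ref{prop:tor}(ii).
\end{proof}

\begin{prop}\label{prop:system}
There are identities of formal power series
\[
\mathbf Z^k=\mathbf T_k\mathbf Z^{k-1}\quad(1\le k\le r),\qquad L=\mathbf v\,\mathbf Z^0,
\]
with the following properties. The square matrix $\mathbf T_k$ involves only the $x_i$ with $i\in I_k$, converges on the unit polydisc, and equals the identity at $x=0$. The row vector $\mathbf v$ converges on $\cY$.
\end{prop}

\begin{proof}
Write $f=\pi_k^eg$ with every $g_i$ prime to $\pi_k$. By \eqref{eq:fact},
\[
a^k_\lambda(f)=a^k_\lambda(\pi_k^e)\,a^k_\lambda(g)\,\chi(R(\pi_k^e,g)).
\]
The last factor has the form $\prod_i\varepsilon_i^{\deg g_i}\chi(\Res(g_i,\pi_k))^{\nu_i}$, with signs $\varepsilon_i$ and exponents $\nu_i$ depending only on $e$. The function $a^{k-1}_\lambda$ agrees with $a^k_\lambda$ on tuples prime to $\pi_k$, and vanishes on all others. Therefore
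\[
Z^k_\lambda(u)=\sum_ea^k_\lambda(\pi_k^e)\,u^{e\deg\pi_k}\,Z^{k-1}_{\lambda+\nu(e)}(\varepsilon(e)u),
\]
where $\nu(e)$ is added to the $k$th row of $\lambda$. This identity and its twists by signs define $\mathbf T_k$. Only those $e$ supported on $I_k$ contribute, and $e=0$ contributes the identity matrix.

After a finite extension of $\F_q$, the stalk at $\pi_k^e$ is a tensor product of $\deg\pi_k$ copies of the stalk of $\cG_{e,\lambda_k}$ at the origin, up to a twist of finite order. That stalk lies in non-positive degrees. By Lemma \ref{lem:weights}, $|a^k_\lambda(\pi_k^e)|$ is at most $|\pi_k|^{|e|/2}$ times a polynomial in $|e|$. So $\mathbf T_k$ converges on the unit polydisc.

In the same way, we may remove all of $\pi_1,\dots,\pi_r$ from $f$ in the sum defining $L$. This gives $L=\mathbf v\,\mathbf Z^0$, where the entries of $\mathbf v$ are dominated by
\[
\prod_{k=1}^r\sum_e|a(\pi_k^e;M)|\,u^{e\deg\pi_k}.
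\]
This converges on $\cY$, by \eqref{eq:betti} and \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Put $D_{I_k}=\det\mathbf T_k$. By Proposition \ref{prop:system},
\[
L\cdot\prod_{k=1}^rD_{I_k}=\mathbf v\,\adj(\mathbf T_1)\cdots\adj(\mathbf T_r)\,\mathbf Z^r.
\]
The right-hand side converges on $\Omega'$, by Propositions \ref{prop:conv} and \ref{prop:system}. Since $\Omega'$ is connected and $D_{I_k}(0)=1$, this continues $L$ meromorphically to $\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the variables $x_i$, the region is given by $|x_i|<q^{-1/6}$ and $\sum|x_i|<1$. It lies in $\cY$. If $w$ is non-special and has finite height, then Lemma \ref{lem:six} gives
\[
q|x^w|^{N_w}<q^{1-N_w|w|/6}\le1.
\]
So the region lies in $\Omega'$, and Theorem \ref{thm:B}(ii) applies. If $q\ge m^6$, the inequalities $|x_i|<q^{-1/6}$ already imply $\sum|x_i|<1$.
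\end{proof}

\end{document}
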